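\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\DeclareMathOperator{\Var}{Var}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Exa}[thm]{Example}

\begin{document}

\title{A short proof of Slavov's Lang--Weil bound for a hypersurface
over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Slavov's upper bound for the number of
$\F_q$-points on a geometrically irreducible hypersurface, and lower its
constant from $1+\pi^2/6$ to $2$. The point counts of plane sections avoid
an interval, and we average the quadratic polynomial that vanishes at the
two ends of that interval.
\end{abstract}

\section{Introduction}

Fix integers $n\geq 2$ and $d\geq 1$. Consider a geometrically irreducible
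hypersurface $X\subset\A^n_{\F_q}$ of degree $d$, that is, the zero locus of
an absolutely irreducible polynomial of degree $d$ over $\F_q$. By the
theorem of Lang and Weil \cite{LW},
\begin{equation}
\bigl||X(\F_q)|-q^{n-1}\bigr|\leq (d-1)(d-2)q^{n-3/2}+Kq^{n-2}
\label{eq:LW}
\end{equation}
for some $K=K(d,n)$. The following results on the last term are relevant
here.

\begin{description}
\item[a)] By Aubry and Perret \cite[Corollary 2.5]{AP}, the number of
$\F_q$-points on a geometrically irreducible projective plane curve of degree
$e$ differs from $q+1$ by at most $(e-1)(e-2)\sqrt q$. An affine curve of
degree $e$ has at most $e$ points at infinity. Hence a geometrically
irreducible plane curve $C$ of degree $e$ over $\F_q$, affine or projective,
satisfies
\begin{equation}
q-(e-1)(e-2)\sqrt q-e+1\leq |C(\F_q)|\leq q+(e-1)(e-2)\sqrt q+1.
\label{eq:AP}
\end{equation}

\item[b)] By Cafure and Matera \cite[Theorem 5.2]{CM}, \eqref{eq:LW} holds
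with $K=5d^{13/3}$ for all $q$ and $n$. We use this value of $K$ throughout.

\item[c)] Slavov \cite[Theorem 1]{S21} shows that in the upper bound,
$Kq^{n-2}$ can be replaced by $(1+\pi^2/6)q^{n-2}+O_d(q^{n-5/2})$, with an
effective implied constant. Thus the coefficient of $q^{n-2}$ need not grow
with $d$.
\end{description}

Our purpose is to give a simpler proof of c). It yields a smaller constant.

\begin{thm}
Every geometrically irreducible hypersurface $X\subset\A^n_{\F_q}$ of degree
$d$ satisfies
\begin{equation}
|X(\F_q)|\leq q^{n-1}+(d-1)(d-2)q^{n-3/2}+2q^{n-2}+O_d(q^{n-5/2}).
\label{eq:main}
\end{equation}
The implied constant is an explicit function of $d$ alone.
\label{thm:main}
\end{thm}

\begin{Exa}[Cylinder over a conic]
The elements of norm $1$ in $\F_{q^2}$ are the $q+1$ rational points of a
geometrically irreducible conic $C\subset\A^2_{\F_q}$. So $C\times\A^{n-2}$
has $q^{n-1}+q^{n-2}$ points, and the best absolute constant in
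Theorem \ref{thm:main} lies between $1$ and $2$. We do not determine it.
\end{Exa}

The same argument sharpens several companion results of \cite{S21}, none of
which is needed for Theorem \ref{thm:main}. In the next statement, $3$ and $4$
replace the constants $5$ and $12$ of \cite[Theorems 2 and 5]{S21}.

\begin{thm}
For a hypersurface $X\subset\A^n_{\F_q}$ of degree $d$, the inequality
\[|X(\F_q)|\leq q^{n-1}+(d-1)(d-2)q^{n-3/2}+cq^{n-2}\]
holds
\begin{description}
\item[a)] with $c=3$, if $X$ is geometrically irreducible and $q>15d^{13/3}$;
\item[b)] with $c=4$, if
$|X(\F_q)|\leq\frac32q^{n-1}-(d-1)(d-2)q^{n-3/2}-q^{n-2}$.
\end{description}
\label{thm:explicit}
\end{thm}

In the lower bound \cite[Theorem 7]{S21}, the error term drops by a factor of
$\sqrt q$.

\begin{thm}
For $X$ as in Theorem \ref{thm:main},
\[|X(\F_q)|\geq q^{n-1}-(d-1)(d-2)q^{n-3/2}-dq^{n-2}-O_d(q^{n-3}).\]
\label{thm:lower}
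\end{thm}

In projective space, where \cite[Theorem 12]{S21} again has $1+\pi^2/6$, we
reach the optimal absolute constant.

\begin{thm}
The bound \eqref{eq:main} also holds for every geometrically irreducible
hypersurface $X\subset\P^n_{\F_q}$ of degree $d$.
\label{thm:projective}
\end{thm}

\begin{Exa}[Split quadric]
The surface $\{x_0x_1=x_2x_3\}\simeq\P^1\times\P^1$ in $\P^3_{\F_q}$ has
$q^2+2q+1$ points. So no absolute constant below $2$ works in
Theorem \ref{thm:projective}.
\end{Exa}

We keep the framework of Slavov \cite{S17,S21}, who combines plane sections,
as used in \cite{Schmidt,CM}, with Tao's mean and variance computation
\cite{Tao}. In \cite{S21}, the number $Z$ of points on a random section is
placed in one of $d+2$ intervals with the help of a lemma of Schmidt. Each
tail probability is then bounded by Chebyshev's inequality, planes contained
in $X$ are estimated separately, and the bounds are combined by Abel
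summation. This spends the whole variance once for each tail, which produces
$\sum k^{-2}=\pi^2/6$. We use only that $Z$ avoids one interval $(a,b)$, with
$a\approx q$ and $b\approx 2q$, and replace these steps by
\[\E\bigl[(Z-a)(Z-b)\bigr]\geq 0.\]
The only outside inputs to Theorem \ref{thm:main} are B\'ezout's theorem,
\eqref{eq:AP}, and \eqref{eq:LW}. As in \cite{S21}, the last of these provides
a first, rough estimate for the mean of $Z$.

The ingredients have precedents. Lemma \ref{lem:gap} is a version of the
dichotomy in \cite[Lemma 13]{S17}, with the sharper left endpoint of
\cite[Section 2]{S21}; we prove it in full, by the same division into cases.
Pairwise independence on a randomly parametrized plane is familiar from
low-degree testing. Averaging $(Z-a)(Z-b)$ is the classical variance trick of
finite geometry and, with the sign reversed, the usual proof of the
Bhatia--Davis inequality \cite{BD}. For a related passage from a gap in
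intersection sizes to a gap in the size of a point set, see
\cite[Section 3]{AD}.

\section{A single gap}

Write $\delta(e)=(e-1)(e-2)$, a nondecreasing function on the positive
integers, and put
\[\Delta=\delta(d)\sqrt q+1.\]

\begin{Lem}
Let $g\in\F_q[s,t]$ have degree at most $d$, where $g=0$ is allowed, and let
$Z$ be its number of zeros in $\F_q^2$. Then $Z\leq q+\Delta$ or
$Z\geq 2q-\Delta$.
\label{lem:gap}
\end{Lem}

\begin{proof}
If $g=0$, then $Z=q^2\geq 2q-1\geq 2q-\Delta$. Otherwise, consider the distinct
irreducible components of $\{g=0\}$ over $\overline{\F}_q$. Their degrees add
up to at most $d$. Frobenius permutes them, and the fixed ones are defined over
$\F_q$, so they satisfy \eqref{eq:AP}.

Suppose that there are two fixed components, of degrees $e$ and $e'$. They
share at most $ee'$ points by B\'ezout's theorem, so
\[Z\geq 2q-\bigl(\delta(e)+\delta(e')\bigr)\sqrt q-(e+e'-2)-ee'
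\geq 2q-\delta(e+e')\sqrt q-1\geq 2q-\Delta.\]
The middle step uses $e+e'-2\leq ee'-1$ and
$\delta(e+e')=\delta(e)+\delta(e')+2(ee'-1)$.

Suppose now that at most one component is fixed. Let the non-fixed components
have degrees $m_i$, with sum $m\geq 0$. An $\F_q$-point on one of them also
lies on its Frobenius image, which is another of them. By B\'ezout's theorem,
there are at most $\sum_{i<j}m_im_j\leq\binom m2$ such points. If no component
is fixed, then
\[Z\leq\tbinom d2=\delta(d)+1-\tfrac12(d-2)(d-3)\leq\Delta.\]
If one is fixed, of degree $e\geq1$, then
$\delta(e+m)-\delta(e)=m(m+2e-3)\geq\binom m2$, and therefore
\[Z\leq q+\delta(e)\sqrt q+1+\tbinom m2\leq q+\delta(e+m)\sqrt q+1
\leq q+\Delta.\qedhere\]
\end{proof}

\section{A probability estimate}

For real numbers $a\leq b$, call the open interval $(a,b)$ a \emph{gap} if no
polynomial in $\F_q[s,t]$ of degree at most $d$ (including $0$) has its number
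of zeros in $(a,b)$. By Lemma \ref{lem:gap}, $(q+\Delta,2q-\Delta)$ is a gap
whenever $q\geq2\Delta$. For a hypersurface $X=\{f=0\}\subset\A^n_{\F_q}$ of
degree $d$, irreducible or not, set
\[\mu=|X(\F_q)|/q^{n-2}.\]

\begin{Lem}
If $(a,b)$ is a gap, then $(\mu-a)(b-\mu)\leq\mu$.
\label{lem:key}
\end{Lem}

\begin{proof}
Choose $u,v,w\in\F_q^n$ uniformly and independently. Let $Z$ be the number of
zeros $(s,t)\in\F_q^2$ of $f(u+sv+tw)$. This polynomial has degree at most $d$,
even if $v$ and $w$ are linearly dependent, so $(Z-a)(Z-b)\geq0$ always.

For $(s,t)\neq(s',t')$, the vectors $(1,s,t)$ and $(1,s',t')$ are linearly
independent. Hence $u+sv+tw$ and $u+s'v+t'w$ are independent uniform points of
$\F_q^n$. So $Z$ is a sum of $q^2$ pairwise independent indicator variables,
each of mean $|X(\F_q)|/q^n$. It follows that $\E Z=\mu$ and $\Var Z\leq\mu$,
and
\[0\leq\E\bigl[(Z-a)(Z-b)\bigr]=\Var Z+(\mu-a)(\mu-b)
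\leq\mu-(\mu-a)(b-\mu).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:LW}, we have $\mu\leq q+\Delta+K$. If $q\geq4\Delta+2K$, then
$2q-\Delta-\mu\geq q-2\Delta-K\geq q/2$, and Lemma \ref{lem:key} gives
\[\mu-q-\Delta\leq\frac{\mu}{2q-\Delta-\mu}
\leq\frac{q+\Delta+K}{q-2\Delta-K}\leq1+\frac{6\Delta+4K}{q}.\]
If $q<4\Delta+2K$, then simply $\mu-q-\Delta\leq K\leq K(4\Delta+2K)/q$.
Since $\Delta=\delta(d)\sqrt q+1$ and $K=5d^{13/3}$, in both cases
\[\mu\leq q+\delta(d)\sqrt q+2+O_d(q^{-1/2}),\]
with an explicit constant that involves only $d$. This is \eqref{eq:main}.
\end{proof}

The main theorem is now proved. The rest of the note treats the companion
results.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $a=\binom d2$ and $b=q-\delta(d)\sqrt q-d+1$. We may take $q$ large in
terms of $d$, as the error term absorbs the remaining $q$. In the proof of
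Lemma \ref{lem:gap}, we have $Z\geq b$ if $g=0$ or if some component is fixed,
and $Z\leq a$ otherwise. So $(a,b)$ is a gap. Since $\mu=q+O_d(\sqrt q)$ by
\eqref{eq:LW}, Lemma \ref{lem:key} gives
$b-\mu\leq\mu/(\mu-a)=1+O_d(q^{-1})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:projective}]
Let $X=\{F=0\}$ and $N=|X(\F_q)|$. An $\F_q$-hyperplane different from $X$
contains at most $dq^{n-1}/(q-1)$ of these points, by the Schwartz--Zippel
lemma. Applying \eqref{eq:LW} to its complement gives
$N/q^{n-2}\leq q+\Delta+O_d(1)$.

Since \eqref{eq:AP} covers projective curves, the proof of
Lemma \ref{lem:gap} also applies to the number of zeros in $\P^2(\F_q)$ of a
ternary form of degree $d$; the zero form has $q^2+q+1\geq2q-\Delta$ of them.
Let $Z$ be this number for the form $F(ru+sv+tw)$ in $r,s,t$, where
$u,v,w\in\F_q^{n+1}$ are uniform and independent. Distinct points of $\P^2$
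have linearly independent representatives, so $Z$ is again a sum of pairwise
independent indicators. Its mean is
\[\mu'=(q^2+q+1)\frac{(q-1)N+1}{q^{n+1}}=\frac{N}{q^{n-2}}+O_d(q^{-1}).\]
The proofs of Lemma \ref{lem:key} and Theorem \ref{thm:main} now apply to
$\mu'$, with a larger constant $O_d(1)$ in place of $K$, and give
$\mu'\leq q+\delta(d)\sqrt q+2+O_d(q^{-1/2})$.
\end{proof}

\section{Explicit bounds}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
a) A hyperplane has $q^{n-1}$ points, so let $d\geq2$. Then
$\sqrt q>3d^2\geq12$. We also have $\sqrt q>5\delta(d)+1$: for $d\leq4$ this
follows from $\sqrt q>3d^2$, and for $d\geq5$ from $q>15d^{13/3}>25d^4$. Hence
\[q>5\delta(d)\sqrt q+11=5\Delta+6.\]
The concave function $h(x)=(x-q-\Delta)(2q-\Delta-x)-x$ takes the value
$q-5\Delta-6>0$ at both $x=q+\Delta+2$ and $x=2q-\Delta-3$, so it is positive
between these points. Lemma \ref{lem:key} says that $h(\mu)\leq0$. As $K<q/3$,
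the bound \eqref{eq:LW} gives $\mu<q+\Delta+q/3<2q-\Delta-3$. Therefore
$\mu<q+\Delta+2$, which is the claim.

b) The hypothesis reads $\mu\leq\frac32q-\Delta$. We may assume
$\mu>q+\Delta$, which forces $q>2\Delta$. Then Lemma \ref{lem:key} gives
\[\mu-q-\Delta\leq\frac{\mu}{2q-\Delta-\mu}\leq\frac{3q/2}{q/2}=3.\qedhere\]
\end{proof}

\end{document}
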